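# A short proof of the Kac–Rudakov theorem on degenerate E(3,6)-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kac and Rudakov arranged the reducible generalized Verma modules over $E(3,6)$ into complexes, computed the homology, and deduced the submodule structure from a classification of singular vectors. We give a short, self-contained proof. The complexes and their exactness come from the Čech complex of $\mathbb P^2\times\mathbb P^1$. Irreducibility comes from the top $\mathfrak{sl}_2$-weight space of a submodule. The classifications of degenerate modules and of singular vectors are not used; both follow from the argument.

## 1. Introduction

We work over $\mathbb C$, with coordinates $x_1,x_2,x_3$, $x_4=z_+$, $x_5=z_-$. The even part of $E(5,10)$ consists of the divergence-free vector fields, and the odd part of the closed 2-forms. Vector fields act by Lie derivative, and two forms have the bracket
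$$[\omega,\omega']=\sum_m X_m\partial_m,\qquad X_m\,dx_1\wedge\dots\wedge dx_5=dx_m\wedge\omega\wedge\omega'. \tag{1}$$
The subalgebra $L=E(3,6)$ consists of the vector fields of weight $0$ and the forms of weight $1$ under scaling of $(z_+,z_-)$. We use polynomial coefficients; passing to power series changes none of the submodules or morphisms below. Put
$$e=z_+\partial_-,\quad f=z_-\partial_+,\quad h=z_+\partial_+-z_-\partial_-,\quad Y=\tfrac23\sum_{i\le3}x_i\partial_i-z_+\partial_+-z_-\partial_- .$$
The eigenvalues of $\operatorname{ad}3Y$ give a grading $L=\bigoplus_{j\ge-2}\mathfrak g_j$, with $\mathfrak g_0=\mathfrak{sl}_3\oplus\mathfrak{sl}_2\oplus\mathbb CY$. The forms $d_i^\pm=dx_i\wedge dz_\pm$ $(i\le 3)$ span $\mathfrak g_{-1}$. The fields $\partial_i$ $(i\le3)$ span $\mathfrak g_{-2}$, and in this role we write them $\hat\partial_i$. Let $U=U(\mathfrak g_{-2}\oplus\mathfrak g_{-1})$. It contains the central subalgebra $S=\mathbb C[\hat\partial_1,\hat\partial_2,\hat\partial_3]$.

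For a $\mathfrak g_0$-module $V$, let $\mathfrak g_{>0}$ act by zero and put
$$M(V)=U(L)\otimes_{U(\mathfrak g_{\ge0})}V=U\otimes V .$$
If $V$ is finite-dimensional and irreducible, with highest weight $(p,q;r;y)$, we call $M=M(V)=M(p,q;r;y)$ a *Verma module*. The eigenvalues of $Y$ on $M$ lie in $y-\frac13\mathbb Z_{\ge0}$, and $V$ is the $y$-eigenspace. Hence $M$ has a unique maximal submodule, with irreducible quotient $I(M)$. For the same reason, a surjective morphism of Verma modules is an isomorphism. (A morphism is a linear map commuting with $L$; we ignore parity.) If $M$ is reducible, then $M$ and $I(M)$ are called *degenerate*.

For $p,q,r\ge0$ define the four series
$$\begin{aligned}
A_{p,r}&=M(p,0;r;\tfrac23p-r), & B_{p,r}&=M(p,0;r;\tfrac23p+r+2),\\
C_{q,r}&=M(0,q;r;-\tfrac23q-r-2), & D_{q,r}&=M(0,q;r;-\tfrac23q+r).
\end{aligned}$$
Put $M_0=A_{0,0}=D_{0,0}$ and $Q=I(A_{0,1})$. Each member of the four series other than $M_0$ occurs exactly once in the following sequences, where $m\ge0$:
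$$\begin{aligned}
&\text{(S1)}&&\cdots\to A_{1,m+4}\to A_{0,m+3}\to C_{0,m}\to\cdots\to C_{m,0}\to D_{m+2,0}\to D_{m+3,1}\to\cdots\\
&\text{(S2)}&&\cdots\to A_{m+3,1}\to A_{m+2,0}\to B_{m,0}\to\cdots\to B_{0,m}\to D_{0,m+3}\to D_{1,m+4}\to\cdots\\
&\text{(S3)}&&\cdots\to A_{1,3}\to A_{0,2}\to D_{1,0}\to D_{2,1}\to\cdots\\
&\text{(S4)}&&\cdots\to A_{2,1}\to A_{1,0}\to D_{0,2}\to D_{1,3}\to\cdots\\
&\text{(S5)}&&\cdots\to A_{1,2}\to A_{0,1}\to D_{0,1}\to D_{1,2}\to\cdots\\
&\text{(S6)}&&\cdots\to A_{2,2}\to A_{1,1}\to D_{1,1}\to D_{2,2}\to\cdots
\end{aligned}$$
The indices of the terms $B$ and $C$ sum to $m$. Within each series the arrow is the Kac–Rudakov operator $\nabla$, recalled in (9).

**Theorem.** *There are nonzero morphisms between the series that make* (S1)–(S6) *into complexes of $L$-modules with the following properties.*

**(a)** *The homology is $Q$ at $A_{1,1}$, is $\mathbb C$ at $D_{1,2}$, is $\mathbb C\oplus Q$ at $D_{1,1}$, and is zero elsewhere.*

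**(b)** *At each term, the incoming image is the unique minimal submodule and the outgoing kernel is the unique maximal submodule. Thus all images are irreducible, and the nonzero proper submodules correspond bijectively to the submodules of the homology. Away from the three terms in* (a), *the kernel and cokernel are irreducible and there is exactly one nonzero proper submodule. The module $M_0$ also has exactly one.*

**(c)** *A Verma module is degenerate if and only if it belongs to one of the four series. So the degenerate irreducible modules are $\mathbb C$ and the images of the arrows.*

**(d)** *Up to scalars, the nonzero non-invertible morphisms of Verma modules are these arrows and the two maps $\nabla\colon A_{1,1}\to M_0$ and $\nabla\colon M_0\to D_{1,1}$.*

### Previous work

The theorem is due to Kac and Rudakov. Parts (a) and (b) are the main result of [KR2] (Theorem 5.1 and Corollaries 5.2–5.4). Their proof constructs the maps between the series one at a time. It computes the homology of an associated graded complex through a case analysis of bicomplexes. It then evaluates a second spectral sequence on explicit cycles. Irreducibility is deduced from the list of all singular vectors, which is part (d). That list and part (c) occupy two further papers, [KR1] and [KR3].

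I know of no other proof. Later work gave a duality for Verma modules [CCK1] and carried the homology method of [KR2] over to $K_4'$ and $CK_6$ [Ba]. The recent classification for the closely related algebra $E(3,8)$ uses a degree bound and computer verification [CCK2].

### What is new

The proof is new, and it uses no result of [KR1], [KR2] or [KR3]. It has two independent parts.

1. All nonzero proper submodules of a Verma module have the same top $h$-eigenspace. It follows that *every nonzero, non-injective morphism of Verma modules has irreducible image* (§4). This replaces the classification of singular vectors and also proves (c).
2. The operator $\nabla$ is defined for every module over a Weyl algebra and becomes exact after localization. One Čech complex then produces both the maps between the series and the exactness (§5). Two exceptional cases remain, and they need only a short dimension count (§6).

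No closed formulas for the maps between the series are needed. By (d), these maps agree up to scalars with the explicit operators of [KR2].

Several ingredients have earlier sources. Lemma 2 is the case $n=3$ of the Bernstein–Leites description of induced $W(0|n)$-modules [BL], and we prove it directly. The smaller subalgebra $S(0|3)$ is used in [KR3]. The Weyl algebra description of the four series appears in [KR4, §3]. Section 5 imitates the Tate resolution of a sheaf [BGG, EFS], with $U$ in place of an exterior algebra. The Segre variety $\mathbb P^2\times\mathbb P^1$ appears as a variety of square-zero odd elements in the pure spinor formalism [SW].

## 2. Brackets

In §§2–4 the indices $i,j,k,l,m,n$ run over $1,2,3$. Put
$$E_{ij}=x_i\partial_j-\delta_{ij}z_-\partial_-\in\mathfrak g_0,\qquad \omega^\pm_{ij}=-d(z_\pm x_i\,dx_j)=x_id_j^\pm-z_\pm\,dx_i\wedge dx_j .$$
The $E_{ij}$ are the standard basis of a copy of $\mathfrak{gl}_3$ commuting with $h$, and $\sum E_{ii}=\frac32(Y+h)$. The odd part of $L$ is spanned by the forms $d(z_\pm\alpha)$, where $\alpha$ is a 1-form in $x_1,x_2,x_3$. In particular the $\omega_{ij}^\pm$ span $\mathfrak g_1$.

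Both $d_i^\pm$ and $\omega_{ij}^\pm$ have $h$-weight $\pm1$. The $d_i^+$ generate an exterior algebra $\Lambda^+\subset U$, and the $d_i^-$ generate an exterior algebra $\Lambda^-$. From the definitions,
$$\begin{gathered}{}
[d_i^+,d_j^-]=-\sum_l\epsilon_{ijl}\hat\partial_l,\qquad [e,d_k^-]=d_k^+,\qquad [e,d_k^+]=0,\qquad [\hat\partial_l,\omega^+_{ij}]=\delta_{il}d_j^+,\\
[E_{ij},d_k^+]=\delta_{jk}d_i^+,\qquad [E_{ij}-\delta_{ij}h,\,d_k^-]=\delta_{jk}d_i^-,
\end{gathered}\tag{2}$$
$$[\omega^-_{ij},d_k^+]=\sum_l\epsilon_{jkl}E_{il},\qquad [\omega^+_{ij},d_k^-]=-\sum_l\epsilon_{jkl}(E_{il}-\delta_{il}h),\qquad [\omega^+_{ij},d_k^+]=-\epsilon_{ijk}\,e. \tag{3}$$

**Lemma 1.** *If $h$ has no positive eigenvalue on a subquotient $N$ of a Verma module, then $Y$ and $\mathfrak g_{-2}$ act on $N$ by zero.*

*Proof.* Since $N$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, $h$ acts by zero. Hence so does $\mathfrak g_{-1}$. By (2) and (3), $[L,\mathfrak g_{-1}]$ contains $\mathfrak g_{-2}$, the $E_{ii}$ and $h$, and therefore $Y$. ∎

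## 3. A finite-dimensional lemma

Let $M=M(V)=M(p,q;r;y)$, and let $F\subset V$ be the kernel of $e$. It is an irreducible module for the $E_{ij}$. Its highest weight $\lambda$ is given by
$$\lambda_1-\lambda_2=p,\qquad\lambda_2-\lambda_3=q,\qquad \lambda_1+\lambda_2+\lambda_3=\tfrac32(y+r).$$
Every dominant weight of $\mathfrak{gl}_3$ arises in this way. The subspace $K=\Lambda^+F$ of $M$ is stable under $\theta_k=d_k^+$, $E_{ij}$ and $\omega_{ij}=\omega^-_{ij}$, and
$$[E_{ij},\theta_k]=\delta_{jk}\theta_i,\qquad \omega_{ij}\theta_k+\theta_k\omega_{ij}=\sum_l\epsilon_{jkl}E_{il},\qquad\omega_{ij}F=0. \tag{4}$$
These rules determine the operators on $\Lambda[\theta_1,\theta_2,\theta_3]\otimes F$ from $\lambda$ alone. We call this space with its operators $K(\lambda)$.

A *submodule* of $K(\lambda)$ is a subspace stable under all $\theta_k,E_{ij},\omega_{ij}$. Submodules are graded by degree in $\theta$. Let $\Sigma(\lambda)$ be the space of vectors of positive degree killed by all $\omega_{ij}$. It is a graded $\mathfrak{gl}_3$-module. Call $\lambda$ *special* if it is $(p,0,0)$ or $(-1,-1,-1-q)$ with $p,q\in\mathbb Z_{\ge0}$.

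**Lemma 2.** *If $\lambda$ is not special, then $\Sigma(\lambda)=0$ and $K(\lambda)$ is irreducible. If $\lambda$ is special, then $K(\lambda)$ has exactly one nonzero proper submodule, and $\Sigma(\lambda)$ is an irreducible $\mathfrak{gl}_3$-module. It is a line in degree $3$ if $\lambda=(-1,-1,-1)$, and it lies in degree $1$ otherwise.*

*Proof.* Put $\theta_1^*=\theta_2\theta_3$ and cyclically, and $\Theta=\theta_1\theta_2\theta_3$. For $v\in F$, (4) gives
$$\begin{aligned}
\omega_{ij}\,\theta_kv&=\textstyle\sum_l\epsilon_{jkl}E_{il}v,\\
\omega_{ij}\,\theta_n^*v&=\textstyle\delta_{jn}\sum_l\theta_l(E_{il}+\delta_{il})v-\theta_jE_{in}v,\\
\omega_{ij}\,\Theta v&=\textstyle-\theta_j\sum_l\theta_l(E_{il}+\delta_{il})v .
\end{aligned}$$

*Degree 3.* A nonzero vector $\Theta v$ lies in $\Sigma(\lambda)$ exactly when $\lambda=(-1,-1,-1)$.

*Degree 2.* If $\sum_n\theta_n^*v_n\in\Sigma(\lambda)$, then $(E_{il}+\delta_{il})v_j=\delta_{jl}g_i$, where $g_i=\sum_nE_{in}v_n$. Setting $l=j$ and summing gives $g_i+v_i=3g_i$. Hence $(E_{jj}-E_{ll})v_j=\frac12v_j$ for $l\ne j$. The eigenvalues of $E_{jj}-E_{ll}$ are integers, so all $v_j$ vanish.

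*Degree 1.* The vector $w=\sum_k\theta_kv_k$ lies in $\Sigma(\lambda)$ exactly when
$$E_{il}v_k=E_{ik}v_l\quad\text{for all }i,k,l. \tag{5}$$
Suppose that $w$ is also a highest weight vector, so that $E_{lm}v_k=-\delta_{lk}v_m$ for $l<m$. Take the largest $k$ with $v_k\neq0$. Then $v_k$ is a highest weight vector of $F$, and (5) gives $\lambda_lv_k=E_{lk}v_l$. Thus $\lambda_l=-1$ for $l<k$, and $\lambda_l=0$ for $l>k$.

Dominance excludes $k=2$. If $k=1$, then $\lambda=(p,0,0)$. If $k=3$, then $\lambda=(-1,-1,-1-q)$, and $q>0$ because $E_{13}v_1=-v_3\ne0$. So $\lambda$ determines $k$. The map $w\mapsto v_k$ is therefore injective, and $w$ is unique up to a scalar.

Thus $\Sigma(\lambda)$ is zero or irreducible, and it is zero unless $\lambda$ is special. The lowest-degree part of a nonzero proper submodule lies in $\Sigma(\lambda)$. Hence $K(\lambda)$ is irreducible if $\Sigma(\lambda)=0$. Otherwise $\Sigma(\lambda)$ generates its unique minimal submodule.

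The modules $F$ with special $\lambda$ are the homogeneous parts of the Weyl algebra modules $\mathbb C[x_1,x_2,x_3]$ and $\mathbb C[\partial_1,\partial_2,\partial_3]$, with $E_{ij}$ acting as $x_i\partial_j$. (In the second module $x_i\cdot1=0$.) By (4) and (5), the maps $u\otimes v\mapsto\sum_ku\theta_k\otimes\partial_kv$ commute with all the operators. They form the polynomial de Rham complex and the Koszul complex, whose homologies are spanned by $1\otimes1$ and $\Theta\otimes1$ respectively. Splicing them by $u\otimes1\mapsto u\Theta\otimes1$ gives an exact sequence
$$\cdots\to K(1,0,0)\to K(0,0,0)\to K(-1,-1,-1)\to K(-1,-1,-2)\to\cdots. \tag{6}$$
Each image is nonzero and generated by vectors of $\Sigma$, so it is the minimal submodule. By exactness, the quotient by it is also irreducible. ∎

Put $\lambda'=\lambda-(r+1)(1,1,1)$. Comparing with the definition of the four series gives:

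- $\lambda$ is special exactly when $M$ is in series $A$ or $C$;
- $\lambda'$ is special exactly when $M$ is in series $B$ or $D$;
- both are special only for $M=M_0$, where $r=0$ and $\lambda'=(-1,-1,-1)$.

## 4. Irreducibility

For a nonzero subquotient $N$ of $M$, let the *top* $N^{\rm top}$ be the eigenspace of $h$ with the largest eigenvalue. Put $\Pi=d_1^+d_2^+d_3^+$. Then $M^{\rm top}=S\,\Pi F$, with eigenvalue $r+3$.

**Lemma 3.** *Let $N\subset M$ be a nonzero submodule, and let $\tau$ be the eigenvalue of $h$ on $N^{\rm top}$. Let $N^\circ\subset N^{\rm top}$ be the joint kernel of the elements $x_ih\in\mathfrak g_2$. Then $\tau>0$, $N^{\rm top}=SN^\circ$, and one of the following holds.*

(I) *$N^{\rm top}=M^{\rm top}$.*

(II) *$\lambda'$ is special, $N^\circ\cong\Sigma(\lambda')$ as an $\mathfrak{sl}_3$-module, and $\tau=r+3-\deg\Sigma(\lambda')$.*

*Proof.* Since $M$ is free over $S$, Lemma 1 gives $\tau>0$. On the $\tau$-eigenspace of $M$, the operators $a_i=-x_ih/\tau$ commute, are locally nilpotent, and satisfy $[a_i,\hat\partial_j]=\delta_{ij}$. The operator $\pi=\sum_\alpha(-\hat\partial)^\alpha a^\alpha/\alpha!$ projects onto their joint kernel and kills the image of each $\hat\partial_j$. Taylor's formula reads $w=\sum_\alpha\hat\partial^\alpha\pi(a^\alpha w)/\alpha!$. Therefore
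$$N^{\rm top}=SN^\circ,\qquad N^\circ\cap\mathfrak g_{-2}M=0. \tag{7}$$

Let $w\in N^\circ$. By maximality of $\tau$, it is killed by $d_k^+$, $e$ and $\omega^+_{ij}$. We use these three facts in turn. Write $\equiv$ for equality in $M/\mathfrak g_{-2}M=\Lambda(\mathfrak g_{-1})\otimes V$.

First, $M$ is free over $\Lambda^+$, so the equations $d_k^+w=0$ give $w\in\Pi M$. Hence
$$w=\Pi u+\sum_l\hat\partial_l\Pi u_l,\qquad u\in\Lambda^-V,\quad u_l\in M .$$
The map $w\mapsto u$ is $\mathfrak{sl}_3$-linear, and it is injective by (7).

Second, $e$ acts on $\Lambda(\mathfrak g_{-1})\otimes V$ as $\sum_kd_k^+\iota_k\otimes1+1\otimes e$, where $\iota_k$ is the odd derivation $\partial/\partial d_k^-$. So $0=ew\equiv\Pi(1\otimes e)u$. Thus $u\in\Lambda^-F$, and $u$ has degree $r+3-\tau$.

Third, (2) and $d_j^+\Pi=0$ give $\omega^+_{ij}\hat\partial_l\Pi u_l=\hat\partial_l\omega^+_{ij}\Pi u_l\equiv0$. The last formula in (3) gives $\omega^+_{ij}\Pi=-\Pi\omega^+_{ij}-d_i^+d_j^+e$. Since $d_i^+d_j^+d_k^+=\epsilon_{ijk}\Pi$, we get
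$$0=\omega^+_{ij}w\equiv\Pi\,\omega'_{ij}u,\qquad\text{where}\quad\omega'_{ij}=-\omega^+_{ij}-\sum_k\epsilon_{ijk}\iota_k .$$
The operators $\omega'_{ij}$ preserve $\Lambda^-F$, so $\omega'_{ij}u=0$. They kill $F$, and by (3)
$$\omega'_{ij}d_k^-+d_k^-\omega'_{ij}=\sum_l\epsilon_{jkl}E'_{il},\qquad\text{where}\quad E'_{il}=E_{il}-\delta_{il}(h+1).$$
So $d_k^-,E'_{ij},\omega'_{ij}$ satisfy (4) and identify $\Lambda^-F$ with $K(\lambda')$.

Consequently $w\mapsto u$ embeds $N^\circ$ either in $F$ or in $\Sigma(\lambda')$. The embedding is onto by irreducibility. In the first case $\tau=r+3$, and both $N^\circ\subset M^\circ$ map isomorphically onto $F$. This gives (I). The second case is (II). ∎

**Proposition 4.** *Let $M$ be a Verma module.*

(i) *If $M$ is not in the four series, it is irreducible.*

(ii) *All nonzero proper submodules of $M$ have the same top.*

(iii) *If $N$ is a nonzero proper submodule, then $M/N$ is generated by its top.*

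*Proof.* Suppose $\lambda$ is not special. Then $K$ is irreducible, so $\Pi F$ generates $M$. Hence every nonzero proper submodule is of type (II). This proves (i).

Suppose $\lambda$ is special. Then every nonzero submodule is of type (I), because (II) would force $M=M_0$ and $\tau=0$.

This proves (ii) when $\lambda$ is special. Otherwise, a nonzero proper submodule $N$ has the same $\tau$ as the maximal submodule $N_{\max}$. Then $N^\circ\subset N_{\max}^\circ$, and equality holds because $N^\circ_{\max}$ is irreducible. So the tops agree.

For (iii), let $\bar K\neq0$ be the image of $K$ in $M/N$. It is irreducible. This is clear if $\lambda$ is not special. If $\lambda$ is special, then $N\supset\Pi F$, so $\bar K$ is a proper quotient of $K$ and Lemma 2 applies. By the Poincaré–Birkhoff–Witt theorem, $M/N=S\,\mathbb C[f]\,\Lambda^-\bar K$. Since $f$ and $d_i^-$ lower the eigenvalue of $h$,
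$$(M/N)^{\rm top}=S\,\bar K^{\rm top}. \tag{8}$$
The submodule generated by this space contains $\bar K$, so it is all of $M/N$. ∎

**Corollary 5.** *If a morphism $M'\to M$ of Verma modules is neither zero nor injective, then its image is the unique minimal submodule of $M$, and its kernel is the maximal submodule of $M'$.*

*Proof.* The morphism is not an isomorphism, so its image is proper. By (iii) the image is generated by its top. By (ii) this top lies in every nonzero submodule of $M$. ∎

## 5. The complexes

Let $\mathcal W$ be the Weyl algebra generated by $x_1,\dots,x_5,\partial_1,\dots,\partial_5$. The elements of $\mathfrak g_0$ are linear vector fields, so $\mathfrak g_0\subset\mathcal W$. For any $\mathcal W$-module $V$, define an operator on $M(V)$ by
$$\nabla(u\otimes v)=\sum_{i\le3,\ \sigma=\pm}u\,d_i^\sigma\otimes\partial_i\partial_\sigma v . \tag{9}$$

**Lemma 6.** *The operator $\nabla$ commutes with $L$, and $\nabla^2=0$. If some $\partial_i\partial_\sigma$ acts invertibly on $V$, then $\ker\nabla=\operatorname{im}\nabla$.*

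*Proof.* Write elements of $\mathcal W$ with the $x$'s on the left, and record each $\partial_m$ by a commuting variable $\xi_m$. Put $\xi'=\sum_{i\le3}\xi_i\,dx_i$ and $\xi''=\sum_\sigma\xi_\sigma\,dz_\sigma$. The tensor $\sum d_i^\sigma\otimes\partial_i\partial_\sigma$ becomes $\xi'\wedge\xi''$, and it is $\mathfrak g_0$-invariant. Since $(\xi'\wedge\xi'')\wedge(\xi'\wedge\xi'')=0$, formula (1) gives $\nabla^2=0$.

For $L$-linearity it remains to show that $\mathfrak g_j$ kills $\nabla(1\otimes v)$ for $j>0$. This is automatic for $j\ge2$. An element $\omega\in\mathfrak g_1$ sends this vector to $1\otimes\sum[\omega,d_i^\sigma]\partial_i\partial_\sigma v$. By (1), the operator applied to $v$ here is recorded by the coefficient of the 5-form
$$(\xi'+\xi'')\wedge\omega\wedge\xi'\wedge\xi''=0 .$$

For the last claim, filter $U$ by the number of odd factors, so that $\operatorname{gr}U=S\otimes\Lambda(\mathfrak g_{-1})$. The leading part of $\nabla$ is (9) with exterior multiplication. It has a contracting homotopy: the right contraction dual to $d_i^\sigma$, tensored with $(\partial_i\partial_\sigma)^{-1}$. So every cycle is homologous to a cycle of lower filtration degree, and by induction to zero. ∎

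For $\nu\geq2$, the Čech complex of $\bigoplus_a\mathcal O(a)$ on $\mathbb P^{\nu-1}$ has in degree $c$ the sum of the localizations of $\mathbb C[\xi_1,\dots,\xi_\nu]$ at products of $c+1$ distinct variables. Its cohomology is $\mathbb C[\xi]$ in degree $0$, the span of the monomials with all exponents negative in degree $\nu-1$, and zero otherwise [H, proof of Theorem III.5.1]. It is a complex of Weyl algebra modules, with $\partial_m=\xi_m$ and $x_m=-\partial/\partial\xi_m$. The top cohomology is the module $\mathbb C[x]$, with $1$ corresponding to $(\xi_1\cdots\xi_\nu)^{-1}$.

Let $\mathcal C^\bullet$ be the tensor product of these complexes for $(\xi_1,\xi_2,\xi_3)$ and for $(\xi_+,\xi_-)$. It is a complex of $\mathcal W$-modules in degrees $0\le c\le3$. It is bigraded by the degrees $(a,b)$ in the two groups of variables, and $Y$ acts in bidegree $(a,b)$ by $b-\frac23a$. Put $k=a-b$ and $n=b+c$. The bihomogeneous parts of $M(H^c(\mathcal C))$ are exactly the four series:

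| $c$ | $H^c(\mathcal C)$ | Verma module | $(a,b)$ | $k$ | $n$ |
|---|---|---|---|---|---|
| 3 | $\mathbb C[x_i,z_\pm]$ | $A_{p,r}$ | $(-p-3,\,-r-2)$ | $r-p-1$ | $1-r$ |
| 2 | $\mathbb C[x_i,\partial_\pm]$ | $B_{p,r}$ | $(-p-3,\,r)$ | $-p-r-3$ | $r+2$ |
| 1 | $\mathbb C[\partial_i,z_\pm]$ | $C_{q,r}$ | $(q,\,-r-2)$ | $q+r+2$ | $-r-1$ |
| 0 | $\mathbb C[\partial_i,\partial_\pm]$ | $D_{q,r}$ | $(q,\,r)$ | $q-r$ | $r$ |

Fix $k$. The $L$-modules $M(\mathcal C^c_{b+k,\,b})$ form a double complex with four rows. The operator $\nabla$ raises $b$, and the Čech differential raises $c$. On each summand of $\mathcal C^c$ some $\partial_i\partial_\sigma$ is invertible. By Lemma 6 the rows are exact, and so the total complex is exact. Taking Čech cohomology first, we obtain a spectral sequence of $L$-modules with
$$E_1^{b,c}=M\big(H^c(\mathcal C)_{b+k,\,b}\big),\qquad d_1=\nabla,\qquad d_s\colon E_s^{b,c}\to E_s^{b+s,\,c-s+1},\qquad E_\infty=0. \tag{10}$$

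Suppose $k\ne0,-1$. The table shows that $E_1$ has exactly one nonzero term $T_n$ in each total degree $n$, and that its row $c_n$ is non-increasing in $n$. In order, these terms form (S1) for $k=m+2$, (S2) for $k=-m-3$, (S3) for $k=1$, and (S4) for $k=-2$.

Only one differential can be nonzero from total degree $n$ to $n+1$, namely $d_s$ with $s=c_n-c_{n+1}+1$. No earlier differential leaves degree $n$, so the source of $d_s$ is a quotient of $T_n$. No earlier differential enters degree $n+1$, so its target is a submodule of $T_{n+1}$. Thus $d_s$ defines a morphism $T_n\to T_{n+1}$. These morphisms form a complex whose homology is $E_\infty=0$.

This constructs (S1)–(S4) and proves that they are exact. No arrow is surjective, since the terms are non-isomorphic Verma modules. By exactness, no arrow is zero.

## 6. The cases $k=0$ and $k=-1$

Here (10) has only the rows $c=3$ and $c=0$, so $d_4$ is an isomorphism between their homologies. Write $H(\cdot)$ for the homology of $\nabla$ within one series. The table gives
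$$H(A_{1,2})\cong H(D_{0,0}),\quad H(A_{0,1})\cong H(D_{1,1}),\quad H(A_{1,1})\cong H(D_{0,1}),\quad H(A_{0,0})\cong H(D_{1,2}), \tag{11}$$
and $H$ vanishes at all other terms with $k=0,-1$. The next lemma, together with (11), is Theorem 5.1 of [KR2].

**Lemma 7.** *The four modules in* (11) *are $0$, $Q$, $Q$ and $\mathbb C$, respectively.*

*Proof.* If $u\in U$ and $u\mathfrak g_{-1}=0$, then $u\mathfrak g_{-2}=0$, so $u=0$. Hence $H(D_{0,0})=0$. Also $H(A_{0,0})=U/U\mathfrak g_{-1}=\mathbb C$. It remains to identify
$$X=H(A_{0,1})=A_{0,1}/\nabla A_{1,2}\qquad\text{and}\qquad Z=H(D_{0,1})=\ker\nabla\subset D_{0,1}.$$

Let $\operatorname{ch}$ denote the trace of $t^{-3Y}$, so that $\operatorname{ch}U=(1+t)^6/(1-t^2)^3$. By (11), the Euler characteristic of the complex $(A_{p,p})_{p\ge0}$ is $1-\operatorname{ch}Z$. Thus
$$1-\operatorname{ch}Z=(1+6t+18t^2+38t^3+\cdots)(1-6t+18t^2-40t^3+\cdots)=1-2t^3+\cdots.$$
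So the largest eigenvalue of $Y$ on $Z$ is $-1$, with multiplicity $2$. Its eigenspace lies in $U_6\otimes\mathbb C^2$, where $U_6$ is the part of $U$ on which $3Y=-6$. There $h$ has odd eigenvalues, so the eigenspace is the $\mathfrak g_0$-module of highest weight $(0,0;1;-1)$. The highest $Y$-eigenspace of $X$ is the same module. It therefore suffices to prove that $X$ and $Z$ are irreducible.

In both modules the top has $h$-eigenvalue $1$ and equals $Sw$, for a single vector $w$ killed by the $x_ih$. For $Z$ this is Lemma 3(II), with $r=1$ and $\lambda'=(-1,-1,-1)$. For $X$ it is (8), because by (6) the irreducible quotient of $K(0,0,0)$ is one-dimensional. So the top is irreducible under the operators $\hat\partial_i$ and $x_ih$.

A submodule therefore either contains the top or meets it trivially. Hence $h$ has no positive eigenvalue on the quotient or on the submodule, respectively. By Lemma 1, $Y$ acts on that module by zero. But all eigenvalues of $Y$ on $X$ and $Z$ are at most $-1$, so that module is zero. ∎

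## 7. Proof of the theorem

**(a)** The sequences (S1)–(S4) were treated in §5. Define the middle arrow of (S5) as
$$A_{0,1}\twoheadrightarrow X\cong Z\hookrightarrow D_{0,1}.$$
By §6, the only homology of (S5) is $\mathbb C$, at $D_{1,2}$.

Define the middle arrow of (S6) as the composite $A_{1,1}\xrightarrow{\nabla}M_0\xrightarrow{\nabla}D_{1,1}$. The first map has cokernel $\mathbb C$ and the second is injective. So the homology of (S6) consists of $Q$ at $A_{1,1}$ and an extension $0\to\mathbb C\to P\to Q\to0$ at $D_{1,1}$.

This extension splits. Each eigenvalue of $Y$ on $P$ is $0$ or at most $-1$. So the $(-1)$-eigenspace $P_{-1}$ is killed by $\mathfrak g_j$ for all $j>0$ with $j\neq3$. The identity $[x_ih,d(z_\pm\alpha)]=\pm d(z_\pm x_i\alpha)$ shows that $\mathfrak g_3=[\mathfrak g_2,\mathfrak g_1]$, so $\mathfrak g_3$ kills $P_{-1}$ too. Hence $UP_{-1}$ is a submodule complementary to $\mathbb C$.

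**(b)** All arrows are nonzero, and each kills the image of the preceding one. So Corollary 5 applies to every arrow. It also applies to $A_{1,1}\to M_0$, whose image has codimension one.

**(c)** This follows from (b) and Proposition 4(i).

**(d)** Let $\varphi\colon M'\to M$ be nonzero and not invertible. Its image is proper, so $M$ is in the four series. The minimal submodule of $M$ is $I(M'')$, where $M''$ is the preceding term, or $M''=A_{1,1}$ if $M=M_0$.

If the image of $\varphi$ is this submodule, then $M'\cong M''$. By Schur's lemma, $\varphi$ is a multiple of the given map $M''\to M$.

Otherwise $\varphi$ is injective, by Corollary 5. By (a) and (b), $M$ is one of $A_{1,1},D_{1,1},D_{1,2}$, and $I(M')$ is $\mathbb C$ or $Q$. So $M'$ is $M_0$ or $A_{0,1}$, with minimal submodule $I(A_{1,1})$ or $I(A_{1,2})$. The minimal submodules of the three candidates for $M$ are $I(A_{2,2})$, $I(A_{1,1})$ and $I(D_{0,1})$. Since $\varphi$ identifies the minimal submodules, $M'=M_0$ and $M=D_{1,1}$. Finally, $\varphi(1)$ is a $\mathfrak g_0$-invariant of $\mathfrak g_{-1}\otimes\mathfrak g_{-1}^*$, so it is unique up to a scalar. ∎

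**Characters.** The characters of the degenerate modules (compare [KR2, §6]) now follow uniformly. Put $\chi(a,b)=\frac12(a+1)(a+2)(b+1)$. If $M=M(V)\ne M_0$ has the data $(a,b)$ and $c$ in the table, then $\dim V=(-1)^c\chi(a,b)$ and
$$\operatorname{ch}I(M)=(-1)^c\,t^{2a-3b}\,\frac{(1+t)^3}{(1-t)^3}\sum_{j\ge0}\chi(a-j,b-j)(-t)^j,$$
except that one subtracts $\operatorname{ch}Q$ for $M=A_{1,1}$ and subtracts $1$ for $M=D_{0,1}$. Indeed, the right side is the alternating sum of the characters of the terms $E_1^{b',c'}$ of (10) with $b'\le b$. For $k\ne0,-1$ these terms resolve $I(M)$. For $k=0,-1$ the extra contributions are the modules in (11), which cancel in pairs apart from the two stated corrections.
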